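\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\mathrm d}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\diag}{diag}
\title[Regularity of induced metrics]{Convex $C^2$ hypersurfaces without $C^{1,1}$ metric coordinates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 53B25; Secondary 53A05, 53C20, 53C42}
\keywords{Induced metrics, optimal coordinates, Hessian determinants, moduli of continuity}
\begin{document}
\begin{abstract}
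For every $n\ge2$, we construct a closed strictly convex $C^2$ hypersurface in $\R^{n+1}$ whose induced metric is not $C^{1,1}$ in any coordinates on any open set. Thus the theorem of Sabitov and Shefel', that a $C^{2,\alpha}$ submanifold has a $C^{2,\alpha}$ metric, has no $C^2$ or $C^{1,1}$ analogue. For surfaces we find the exact extra regularity needed: all $C^{2,\omega}$ surfaces have $C^2$ metrics in suitable coordinates if and only if
\[
 \int_0\frac{\omega(t)^2}{t\log\log(1/t)}\,\dd t<\infty.
\]
In every dimension $n\ge2$, the modulus $(\log(1/t))^{-\alpha}$ is sufficient exactly when $\alpha>1/2$.
\end{abstract}
\maketitle

\section{Introduction}

A $C^2$ parametrization of a Euclidean submanifold gives a metric tensor of class $C^1$. The Gauss equation nevertheless shows that the curvature is continuous, as it would be for a $C^2$ metric. It is natural to ask whether the missing derivative can be recovered by changing coordinates. We show that in general it cannot, and for surfaces we determine which moduli of continuity allow it.

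Let $g$ be the metric induced by a $C^2$ immersion. We say that $g$ is \emph{of class $C^{1,1}$ near $p$} if there is a $C^1$ diffeomorphism $\Psi$ from an open subset of $\R^n$ onto a neighborhood of $p$ such that $\Psi^*g$ has $C^{1,1}$ coefficients. Class $C^2$ near $p$ is defined in the same way. Allowing homeomorphisms would change nothing, because of the following result.
\begin{itemize}
\item[(I)] A distance-preserving bijection between domains with $C^1$ Riemannian metrics is a $C^2$ diffeomorphism \cite{Sabitov}; see also \cite[Corollary~C]{MT}.
\end{itemize}

\begin{theorem}\label{thm:main}
For every $n\ge2$, there is a closed $C^2$ hypersurface in $\R^{n+1}$ with positive principal curvatures whose metric is not of class $C^{1,1}$ near any point.
\end{theorem}

A \emph{modulus} is a continuous, nondecreasing, concave function $\omega:[0,\infty)\to[0,\infty)$ with $\omega(0)=0$ and $\omega\not\equiv0$. A submanifold is of class $C^{2,\omega}$ if it is locally the graph of a map whose second derivatives have modulus of continuity $O(\omega)$. Put
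\[
 J(\omega)=\int_0^{1/100}\frac{\omega(t)^2}{t\log\log(1/t)}\,\dd t.
\]

\begin{theorem}\label{thm:sharp}
Let $\omega$ be a modulus.
\begin{enumerate}
\item[(a)] If $J(\omega)=\infty$, then for every $n\ge2$ the hypersurface in Theorem~\ref{thm:main} can be chosen of class $C^{2,\omega}$.
\item[(b)] If $J(\omega)<\infty$, then the metric of every two-dimensional $C^{2,\omega}$ submanifold of a Euclidean space is of class $C^2$ near each point.
\item[(c)] If $\int_0^1\omega(t)^2\,\dd t/t<\infty$, then the conclusion of \textup{(b)} holds in every dimension.
\end{enumerate}
\end{theorem}

Parts (a) and (b) give a necessary and sufficient condition for surfaces. Parts (a) and (c) show that, in every dimension $n\ge2$, the modulus $(\log(1/t))^{-\alpha}$ is sufficient exactly when $\alpha>1/2$. In particular, the Dini condition is not needed. The examples in (a) are generic in every positive codimension; see Proposition~\ref{prop:generic}.

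The closest earlier result is the theorem of Sabitov and Shefel' \cite{SS}: for $k\ge2$ and $0<\alpha<1$, a $C^{k,\alpha}$ submanifold has a $C^{k,\alpha}$ metric in harmonic coordinates. See also DeTurck and Kazdan \cite{DK}. This is the converse of the embedding theorem of Nash and Jacobowitz \cite{Nash,Jacobowitz} in those classes. Its proof uses Schauder estimates and does not reach $C^2$ or $C^{1,1}$. Theorem~\ref{thm:main} shows that the statement itself is false at both endpoints.

Testing harmonic coordinates cannot decide the question. Peters \cite{Peters} found a surface of bounded curvature whose metric is not $C^{1,1}$ in harmonic coordinates. However, as Kapovitch and Lytchak point out, this can happen even for a metric that is $C^2$ in other coordinates \cite[Example~2]{SS}. They prove that $C^{1,1}$ submanifolds have two-sided curvature bounds. They then ask whether every manifold with such bounds has a $C^{1,1}$ metric in some coordinates, and whether it is isometric to a Euclidean $C^{1,1}$ submanifold \cite[Proposition~1.7 and Problem~1.10]{KL}. Theorem~\ref{thm:main} shows that the second property does not imply the first.

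The restriction to submanifolds is the main difficulty. On an abstract surface, the curvature density can be prescribed in conformal coordinates. One can then use bounded functions that are not divergences of Lipschitz fields \cite{McMullen}, or that are not Lipschitz Jacobians \cite{BK,McMullen}. Cheng \cite{Cheng} used densities that are expensive to write as finite sums of Jacobians to exclude immersions with bounded second fundamental form. The curvature density of a $C^2$ surface, on the other hand, is always a sum of Jacobians of $C^1$ maps. We therefore need an obstruction that applies to a Hessian determinant.

If the metric is $C^{1,1}$ in some chart, then the connection forms of a suitable frame are Lipschitz. Up to lower-order terms, this gives a splitting
\[
 \det D^2b=\partial_1w_1+\partial_2w_2,\qquad w_1,w_2\ \text{Lipschitz},
\]
where $b$ is the height function. We construct $b$ so that, on nested squares, its Hessian runs around the loop
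\begin{equation}\label{eq:loop}
 0\ \to\ \diag(0,\delta)\ \to\ \diag(\delta,\delta)\ \to\ \diag(\delta,0)\ \to\ 0.
\end{equation}
The Hessian returns to its initial value, but the average of $\partial_1w_1$ increases by the enclosed area $\delta^2$. The $k$th loop uses about $\log k$ dyadic scales, which accounts for the form of $J(\omega)$. Averaging over nested thin rectangles goes back to \cite{BK,McMullen}, and iterated rank-one oscillations are a standard source of endpoint counterexamples \cite{CFM}.

For the positive results, we approximate the submanifold by smooth ones and pass from each to the next by an almost normal displacement, as in Nash's perturbation method \cite{Nash}. The linear part of the change in the second derivatives of the metric telescopes. The quadratic part is summable under the hypothesis of (c). For (b), we add tangential displacements that make each quadratic increment almost orthogonal to the sum of the preceding ones. This device comes from Uchiyama's decomposition of BMO \cite{Uchiyama}.

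The analytic obstruction is proved in Section~\ref{sec:obstruction} and applied to immersions in Section~\ref{sec:generic}. Section~\ref{sec:coordinates} constructs coordinates in all dimensions, and Section~\ref{sec:surfaces} reaches the critical modulus for surfaces. A multiplier lemma needed there is proved in Appendix~\ref{app:gauge}.

\section{A Hessian determinant obstruction}\label{sec:obstruction}

We often use that $\omega(t)/t$ is nonincreasing. We also need a discrete form of $J(\omega)$. Suppose that $\ell_k\downarrow0$ and that $\log(\ell_k/\ell_{k+1})$ is comparable to $\log k$ for large $k$. Then $\log\log(1/\ell_k)\sim\log k$, so the integral of $(t\log\log(1/t))^{-1}$ over $[\ell_{k+1},\ell_k]$ is comparable to one. By monotonicity of $\omega$,
\begin{equation}\label{eq:discrete}
 J(\omega)<\infty\quad\Longleftrightarrow\quad\sum_k\omega(\ell_k)^2<\infty.
\end{equation}

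All squares are closed and parallel to the axes. For a Lipschitz function $c$ on a square $Q$, put $\|c\|=\sup|c|+\Lip(c)$. For $f\in L^\infty(Q)$, define
\[
 \cC_Q(f)=\inf\Big\{\sum_j\|c_j\|\Lip(w_j):\ f=\sum_jc_j\,\partial_{i_j}w_j\ \text{a.e.}\Big\}.
\]
Here the sums are finite, $i_j\in\{1,2\}$, the functions $c_j,w_j$ are Lipschitz, and $\inf\varnothing=\infty$. This cost is subadditive, and
\begin{equation}\label{eq:module}
 \cC_Q(cf)\le\|c\|\,\cC_Q(f),\qquad \cC_Q(c)\le\|c\|.
\end{equation}

\begin{proposition}\label{prop:block}
Suppose that $J(\omega)=\infty$. For all $L,r_0>0$, there are $r\in(0,r_0)$, $\varepsilon>0$ and $b\in C_c^\infty((0,r)^2)$ such that
\begin{equation}\label{eq:block}
 |D^2b|\le C\omega(r),\qquad |D^2b(x)-D^2b(x')|\le C\omega(|x-x'|),
\end{equation}
with an absolute constant $C$, and
\[
 \cC_{[0,r]^2}(f)>L\qquad\text{whenever}\quad\|f-\det D^2b\|_\infty\le\varepsilon.
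\]
\end{proposition}

We first describe one subdivision. Let $Q$ be a square of side $\ell$, let $K\ge4$ be an integer, and let $i\in\{1,2\}$. Measure coordinates from the lower left corner of $Q$, and put
\[
 p=\ell/K^2,\qquad Q^\circ=[\ell/K,\ell-\ell/K]^2,\qquad
 Q^+=\{x\in Q^\circ:x_i/p\in[0,\tfrac12]+\mathbb Z\}.
\]
Up to a null set, $Q^+$ is tiled by squares of side $p/2$. We call them the \emph{children of $Q$ in direction $i$}.

\begin{lemma}\label{lem:strips}
Let $i'\ne i$, and let $f=\sum_jc_j\partial_{i'}w_j$ on $Q$, with $\sum_j\|c_j\|\Lip(w_j)\le L$. Then the averages of $f$ over $Q$ and over $Q^+$ differ by at most $CL(K^{-1}+\ell)$.
\end{lemma}

\begin{proof}
Take $i=1$ and consider one term $c\,\partial_2w$. Replacing $c$ by its value at the center changes every average by at most $\ell\Lip(c)\Lip(w)$. Replacing $Q$ by $Q^\circ$ changes the average of $\partial_2w$ by at most $C\Lip(w)/K$.

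The mean of $\partial_2w$ over a vertical section of $Q^\circ$ is a difference quotient of $w$ over a length at least $\ell/2$. It is therefore a Lipschitz function of $x_1$, with constant at most $4\Lip(w)/\ell$. Up to a null set, $Q^\circ$ is the disjoint union of $Q^+$ and its horizontal translate by $p/2$. Hence the averages over $Q^\circ$ and $Q^+$ differ by at most $\Lip(w)/K^2$. Summing over the terms proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:block}]
Fix a smooth $1$-periodic function $\psi$ with $\psi''=1$ on $[0,\frac12]$. For a square $Q$ as above, choose $\chi$ compactly supported in its interior, with $\chi=1$ on $Q^\circ$ and $|D^j\chi|\le C(K/\ell)^j$ for $j\le3$. For $s\in\R$, the function
\[
 \beta=s\,p^2\chi(x)\psi(x_i/p)
\]
satisfies
\begin{equation}\label{eq:step}
 D^2\beta=s\,e_i\otimes e_i\ \text{ on }Q^+,\qquad |D^2\beta|\le C|s|,\qquad |D^3\beta|\le C|s|/p.
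\end{equation}
A \emph{step} with parameters $(i,s,K)$ adds this function on each square of the current generation. The children in direction $i$ then form the next generation.

Set
\[
 \ell_2=1,\qquad \ell_{k+1}=\ell_k/(2k^4)^4,\qquad \delta_k=\omega(\ell_{k+1}).
\]
By \eqref{eq:discrete}, $\sum\delta_k^2=\infty$. Choose $k_0\ge2$ with $r=\ell_{k_0}<r_0$, and start from the zero function and the single square $[0,r]^2$. For $k=k_0,\dots,k_1$, perform four steps with $K=k^2$ and
\[
 (i,s)=(2,\delta_k),\quad(1,\delta_k),\quad(2,-\delta_k),\quad(1,-\delta_k).
\]
These steps reduce the side from $\ell_k$ to $\ell_{k+1}$. On the successive generations, the Hessian of the function constructed so far takes the values \eqref{eq:loop} with $\delta=\delta_k$. Let $b_k$ be the sum of the functions added in these four steps, and put $b=\sum_{k=k_0}^{k_1}b_k$. The integer $k_1$ is chosen below.

By \eqref{eq:step}, $|D^2b_k|\le C\delta_k$ and $|D^3b_k|\le C\delta_k/\ell_{k+1}$. Writing $t=|x-x'|$, we get
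\[
 |D^2b_k(x)-D^2b_k(x')|\le C\delta_k\min\{1,t/\ell_{k+1}\}\le C\omega(t).
\]
Moreover, $D^2b_k$ vanishes on the squares that support all later terms. At each point, at most one of the Hessians $D^2b_k$ is therefore nonzero. This proves \eqref{eq:block}.

Put $\varepsilon=1/(4k_1)$. Suppose that $\|f-\det D^2b\|_\infty\le\varepsilon$ and that $f$ has cost at most $L$. Choose a representation of size at most $2L$. Write $f=f_1+f_2$, where $f_i$ collects the terms containing $\partial_i$. Then $|f_i|\le2L$.

For a given generation, let $X$ and $Y$ be the averages of $f_1$ and $f_2$ over the union of its squares. Let $S$ be the corresponding matrix in \eqref{eq:loop}. On each of these squares, $b$ is a quadratic polynomial with Hessian $S$ plus a function compactly supported in the interior. Integration by parts shows that $\det D^2b$ has average $\det S$ there. Hence
\begin{equation}\label{eq:XY}
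 |X+Y-\det S|\le\varepsilon.
\end{equation}

Consider a step in the $k$th loop, and put $\eta_k=CL(k^{-2}+\ell_k)$. If $i=2$, Lemma~\ref{lem:strips} shows that $X$ changes by at most $\eta_k$. If $i=1$, the same is true of $Y$. In that case \eqref{eq:XY} shows that the change of $X$ equals the change of $\det S$, up to an error $\eta_k+2\varepsilon$. In the two steps with $i=1$, the determinant changes by $\delta_k^2$ and by $0$. Summing over all steps gives
\[
 4L\ge\sum_{k=k_0}^{k_1}(\delta_k^2-4\eta_k-4\varepsilon)\ge\sum_{k=k_0}^{k_1}\delta_k^2-CL-1.
\]
The constant does not depend on $k_1$ or $f$. For $k_1$ large, this inequality is false.
\end{proof}

\section{The frame identity and generic immersions}\label{sec:generic}

Let $F$ be a $C^2$ immersion of an open subset of $\R^n$ into $\R^N$. Write $\Pi$ for the orthogonal projection onto its normal space, and put
\[
 A_{ij}=\Pi\,\partial_i\partial_jF,\qquad G_F=\langle A_{11},A_{22}\rangle-|A_{12}|^2.
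\]
In this section, squares in $\R^n$ are parallel to the $(x_1,x_2)$-plane.

The next lemma uses the classical moving-frame identity \cite[Chapter~5]{Helein}. Its use for $C^2$ immersions to bound a representation cost is as in \cite[Section~4]{Cheng}. There the cost involves Jacobians of the frame fields; here it involves derivatives of the connection forms.

\begin{lemma}\label{lem:frame}
If the metric induced by $F$ is of class $C^{1,1}$ near $x_0$, then there are a ball $B\ni x_0$ and $L<\infty$ such that $\cC_Q(G_F)\le L$ for every square $Q\subset B$.
\end{lemma}

\begin{proof}
Let $h=\Psi^*g$ be $C^{1,1}$. By (I), both $\Psi$ and $\Psi^{-1}$ are $C^2$. Gram--Schmidt gives a $C^{1,1}$ orthonormal frame $e_1,\dots,e_n$ for $h$. Its connection forms $h(\nabla e_a,e_b)$ are locally Lipschitz.

The vectors $E_a=\dd(F\circ\Psi)(e_a)\circ\Psi^{-1}$ form a $C^1$ orthonormal tangent frame along $F$. By the Gauss formula,
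\[
 \theta_{ab}:=\langle\dd E_a,E_b\rangle=(\Psi^{-1})^*\big(h(\nabla e_a,e_b)\big).
\]
Thus $\theta_{ab}$ is Lipschitz on a ball $B$ around $x_0$. On every square in $B$, we have almost everywhere
\begin{equation}\label{eq:frame}
 \partial_1\big(\theta_{ab}(\partial_2)\big)-\partial_2\big(\theta_{ab}(\partial_1)\big)
 =\langle\partial_1E_b,\partial_2E_a\rangle-\langle\partial_2E_b,\partial_1E_a\rangle.
\end{equation}
Indeed, this holds for smooth fields, and it holds in distributions for $C^1$ fields by approximation on the square.

Write $\partial_iF=\sum_ac_{ia}E_a$, with $c_{ia}\in C^1$. Then
\[
 \partial_jE_a=\sum_b\theta_{ab}(\partial_j)E_b+\Pi\,\partial_jE_a,\qquad
 \sum_ac_{ia}\Pi\,\partial_jE_a=A_{ij}.
\]
Multiply \eqref{eq:frame} by $c_{1b}c_{2a}$ and sum over $a$ and $b$. On the right, the normal components give $G_F$. The tangential components give a polynomial in the $c_{ia}$ and the coefficients of the $\theta_{ab}$, which is Lipschitz after shrinking $B$. This is a representation of $G_F$ whose size is bounded independently of the square.
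\end{proof}

Let $M$ be a closed smooth $n$-manifold, with $2\le n<N$. Define the norm of $C^{2,\omega}(M;\R^N)$ by a fixed finite atlas. Let $\mathcal I_\omega$ be the set of immersions in the closure of the smooth maps for this norm. It is an open subset of a Banach space, and hence a Baire space.

\begin{proposition}\label{prop:generic}
If $J(\omega)=\infty$, then the immersions whose metric is not of class $C^{1,1}$ near any point form a residual subset of $\mathcal I_\omega$.
\end{proposition}

\begin{proof}
For a ball $B$ in one of the charts and an integer $L$, let $\mathcal A(B,L)$ consist of those $F\in\mathcal I_\omega$ for which $\cC_Q(G_F)\le L$ for all squares $Q\subset B$. By Lemma~\ref{lem:frame}, countably many of these sets cover all immersions whose metric is $C^{1,1}$ near some point. It suffices to show that each $\mathcal A(B,L)$ is nowhere dense.

Let $\mathcal U\subset\mathcal I_\omega$ be nonempty and open, and choose a smooth $F_0\in\mathcal U$. Assume that $B$ is centered at $0$, and let $\nu$ be a smooth unit normal field of $F_0$ near $0$. Write $x=(x_1,x_2,x'')$, and fix a smooth compactly supported function $\zeta(x'')$ with $\zeta(0)=1$. If $n=2$, omit $\zeta$. For small $r$ and any $b\in C_c^\infty((0,r)^2)$ satisfying \eqref{eq:block}, put
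\[
 F=F_0+\eta\,b(x_1,x_2)\,\zeta(x''/r)\,\nu(x).
\]
We have $|Db|\le Cr\omega(r)$, $|b|\le Cr^2\omega(r)$ and $\omega(r)\min\{1,t/r\}\le\omega(t)$. The product rule therefore gives $\|F-F_0\|_{C^{2,\omega}}\le C\eta$, uniformly in $r$ and $b$. Fix $\eta>0$ so small that all these maps lie in $\mathcal U$.

On $Q=[0,r]^2\times\{0\}$ and for $i,j\in\{1,2\}$, we have
\[
 \partial_i\partial_jF=\eta\,(\partial_i\partial_jb)\,\nu+P_{ij}.
\]
The fields $P_{ij}$ and the projection $\Pi$ of $F$ are bounded and Lipschitz, uniformly in $r$ and $b$. Also $|\Pi\nu|\ge\frac12$ for small $r$, since $DF-DF_0=O(r)$. Expanding $G_F$ gives
\[
 G_F=\mu\det D^2b+\sum_{i,j\le2}\lambda_{ij}\,\partial_i\partial_jb+\lambda_0,\qquad \mu=\eta^2|\Pi\nu|^2,
\]
where $\|1/\mu\|$, $\|\lambda_{ij}\|$ and $\|\lambda_0\|$ are bounded independently of $r$ and $b$.

The functions $\partial_jb$ are uniformly Lipschitz. By \eqref{eq:module}, there is therefore a constant $L'$, independent of $r$ and $b$, such that every $F'\in\mathcal A(B,L)$ satisfies
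\[
 \cC_Q\Big(\det D^2b+\frac{G_{F'}-G_F}{\mu}\Big)\le L'.
\]
Now take $r$, $b$ and $\varepsilon$ from Proposition~\ref{prop:block}, applied with $L'$ and a sufficiently small $r_0$. If $F'$ is close enough to $F$ in $C^2$, then $|G_{F'}-G_F|\le\varepsilon\mu$ on $Q$, and the last inequality is impossible. Hence a neighborhood of $F\in\mathcal U$ misses $\mathcal A(B,L)$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:sharp}\textup{(a)}]
Take $M=S^n$ and $N=n+1$. Immersions sufficiently $C^2$-close to the standard sphere are embeddings with positive principal curvatures. They form a nonempty open subset of $\mathcal I_\omega$, so one of them has the property in Proposition~\ref{prop:generic}. Its image is of class $C^{2,\omega}$ by the inverse function theorem. This proves (a). Theorem~\ref{thm:main} follows by taking $\omega(t)=(\log(1/t))^{-1/2}$ near zero.
\end{proof}

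\section{Coordinates with a $C^2$ metric}\label{sec:coordinates}

The remaining assertions are local. After a rotation and multiplication by a cutoff, we may assume that the submanifold is parametrized by
\[
 F(x)=(x,a(x)),\qquad x\in\R^n,
\]
where $a$ has compact support and $D^2a$ has modulus of continuity $O(\omega)$. All estimates below are uniform on $\R^n$, and their constants do not depend on $k$.

Fix $\sigma\in[0,1]$ and define new sequences
\[
 R_k=2k^\sigma,\qquad \ell_1=1,\qquad \ell_{k+1}=\ell_k/R_k,\qquad \delta_k=\omega(\ell_k)+k^{-1}.
\]
Since $\ell_k\le2^{1-k}$, every expression $k^C\ell_k$ is $O(\delta_k^2)$.

Choose a smooth compactly supported kernel with integral one and vanishing moments of orders one and two. Let $F_k$ be the graph map of the mollification of $a$ at scale $\ell_k$ by this kernel. Taylor's formula gives
\begin{equation}\label{eq:mollify}
 |D^j(F_k-F)|\le C\delta_k\ell_k^{2-j}\quad(j\le2),\qquad
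 |D^jF_k|\le C_j\delta_k\ell_k^{2-j}\quad(j\ge3).
\end{equation}
Let $g_k$, $\Pi_k$ and $A_k=\Pi_kD^2F_k$ be the metric, normal projection and second fundamental form of $F_k$. Put
\[
 b_k=F_{k+1}-F_k,\qquad v_k=\Pi_kb_k,\qquad (\kappa_k)_{ij}=\langle\partial_iv_k,\partial_jv_k\rangle.
\]
The projection $\Pi_k$ is a smooth function of $DF_k$, so $|D^j\Pi_k|\le C_j\ell_k^{1-j}$ for $j\ge1$. From \eqref{eq:mollify} and the product rule we obtain
\begin{gather}
 |A_k-A|\le C\delta_k,\qquad |D^jA_k|\le C\delta_k\ell_k^{-j}\quad(j=1,2),\label{eq:A}\\
 |D^jb_k|+|D^jv_k|\le C_j\delta_kR_k^{\max\{j-2,0\}}\ell_k^{2-j},\label{eq:v}\\
 |D^j\kappa_k|\le C_j\delta_k^2R_k^j\ell_k^{2-j}.\label{eq:kappa}
\end{gather}

To keep track of errors, write $T_k\in\cO(s)$ if the fields $T_k$ are smooth and
\[
 |D^jT_k|\le C_jk^{C_j}\ell_k^{s-j}\qquad\text{for all }j\ge0.
\]
Orders add under multiplication and decrease by one under differentiation. The fields $DF_k$, $DF_{k+1}$, $D^2F_k$, $D^2F_{k+1}$, $\Pi_k$ and $g_k^{-1}$ belong to $\cO(0)$, while $b_k,v_k\in\cO(2)$. For a one-form $u$, put $(\cE u)_{ij}=\partial_iu_j+\partial_ju_i$.

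\begin{proposition}\label{prop:coordinates}
Suppose that $\sum\delta_k^2<\infty$. Suppose also that there are one-forms $u_k\in\cO(3)$ for which the series
\[
 \sum_kH_k,\qquad H_k=D^2(\kappa_k+\cE u_k),
\]
converges uniformly. Then there is a $C^1$ diffeomorphism $\Psi$ of $\R^n$ such that $\Psi^*g$ is of class $C^2$.
\end{proposition}

\begin{proof}
We have $DF_k^TDF_{k+1}=g_k+O(\ell_k)$ and $g_k\ge I$. For large $k$, this matrix has an inverse in $\cO(0)$. Hence the equation
\[
 DF_k^T(b_k+DF_{k+1}V_k)=u_k
\]
defines a vector field $V_k\in\cO(2)$. Put
\[
 \Theta_k=\mathrm{id}+V_k,\qquad W_k=F_{k+1}\circ\Theta_k-F_k.
\]
Taylor's formula with integral remainder and the chain rule give
\[
 W_k=b_k+DF_{k+1}V_k+\cO(4).
\]
Consequently $DF_k^TW_k=u_k+\cO(4)$, and the tangential part of $W_k$ lies in $\cO(3)$. Its normal part is $v_k+\Pi_kDb_kV_k+\cO(4)$. Thus $W_k=v_k+\cO(3)$.

The tensor $\gamma_k=\Theta_k^*g_{k+1}-g_k$ is the difference of the metrics induced by $F_k+W_k$ and $F_k$. Therefore
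\begin{align*}
 \gamma_k&=\cE(DF_k^TW_k)-2\langle W_k,D^2F_k\rangle+DW_k^TDW_k\\
 &=\cE u_k-2\langle b_k,A_k\rangle+\kappa_k+\cO(3).
\end{align*}
In particular, $\gamma_k\in\cO(2)$. Differentiate twice. By \eqref{eq:A} and \eqref{eq:v}, each term of $D^2\langle b_k,A_k\rangle$ in which a derivative falls on $A_k$ is $O(\delta_k^2)$. So is $\langle D^2b_k,A_k-A\rangle$. We conclude that
\begin{equation}\label{eq:gamma}
 D^2\gamma_k=H_k-2\langle D^2b_k,A\rangle+O(\delta_k^2),
\end{equation}
where $\langle D^2b_k,A\rangle$ is the four-tensor with components $\langle\partial_i\partial_jb_k,A_{lm}\rangle$.

Choose $k_0$ so that $\sum_{k\ge k_0}\|DV_k\|_\infty\le\frac14$. Set $\Psi_{k_0}=\mathrm{id}$ and $\Psi_{k+1}=\Theta_k\circ\Psi_k$. Then the operator norm of $D\Psi_k-I$ is at most $\frac12$, and $\Psi_k$ converges in $C^1$ to a diffeomorphism $\Psi$. Summing the increments gives
\begin{equation}\label{eq:Psi1}
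 |\Psi-\Psi_k|\le Ck^C\ell_k^2,\qquad |D\Psi-D\Psi_k|\le Ck^C\ell_k.
\end{equation}
For higher derivatives, the chain rule gives the following inequalities in supremum norms:
\begin{align*}
 |D^2\Psi_{k+1}|&\le(1+|DV_k|)|D^2\Psi_k|+C|D^2V_k|,\\
 |D^3\Psi_{k+1}|&\le(1+|DV_k|)|D^3\Psi_k|+C|D^2V_k||D^2\Psi_k|+C|D^3V_k|.
\end{align*}
Hence
\begin{equation}\label{eq:Psi2}
 |D^2\Psi_k|\le Ck^C,\qquad |D^3\Psi_k|\le Ck^C\ell_k^{-1}.
\end{equation}

The smooth metrics $h_k=\Psi_k^*g_k$ converge uniformly to $\Psi^*g$, and $h_{k+1}-h_k=\Psi_k^*\gamma_k$. Since $\gamma_k\in\cO(2)$, estimate \eqref{eq:Psi2} shows that the first derivatives of these increments are summable. It also gives the first equality in
\[
 D^2(h_{k+1}-h_k)=\Psi_k^*(D^2\gamma_k)+O(k^C\ell_k)=\Psi^*(D^2\gamma_k)+O(k^C\ell_k).
\]
Here $D^2\gamma_k$ is pulled back as a covariant four-tensor. The second equality follows from \eqref{eq:Psi1}, because $D^2\gamma_k\in\cO(0)$.

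Now insert \eqref{eq:gamma}. The series $\sum H_k$ converges uniformly by assumption. The series $\sum D^2b_k$ telescopes and converges uniformly by \eqref{eq:mollify}. The errors are summable. Thus $h_k$ converges in $C^2$, and its limit is $\Psi^*g$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}\textup{(c)}]
Take $\sigma=0$, so that $\ell_k=2^{1-k}$. The hypothesis gives $\sum\delta_k^2<\infty$. With $u_k=0$, estimate \eqref{eq:kappa} gives $|H_k|\le C\delta_k^2$. Proposition~\ref{prop:coordinates} applies.
\end{proof}

\section{The critical modulus for surfaces}\label{sec:surfaces}

Let $n=2$ and $\sigma>0$. By \eqref{eq:discrete}, the condition $J(\omega)<\infty$ gives $\sum\delta_k^2<\infty$. However, \eqref{eq:kappa} now loses powers of $R_k$. One combination of second derivatives has no such loss. For a symmetric two-tensor $\kappa$, let
\[
 \cL\kappa=\partial_2^2\kappa_{11}-2\partial_1\partial_2\kappa_{12}+\partial_1^2\kappa_{22}.
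\]
A direct calculation and \eqref{eq:v} give
\begin{equation}\label{eq:curv}
 \cL\kappa_k=-2\big(\langle\partial_1^2v_k,\partial_2^2v_k\rangle-|\partial_1\partial_2v_k|^2\big)=O(\delta_k^2).
\end{equation}
The next lemma transfers this bound to any one prescribed component of the second derivatives, at the price of adding a term $\cE u$. It is proved in Appendix~\ref{app:gauge}. The tensors $D^2\kappa$ take values in $\mathbb T=\mathrm{Sym}^2\R^2\otimes\mathrm{Sym}^2\R^2$, which carries its Euclidean inner product.

\begin{lemma}\label{lem:gauge}
There is an absolute integer $p\ge1$ with the following property. Let $R\ge2$, and let $\kappa$ be a smooth symmetric two-tensor on $\R^2$ satisfying
\[
 |D^j\kappa|\le R^j\quad(0\le j\le3),\qquad |\cL\kappa|\le1.
\]
For every $\Lambda\in\mathbb T$, there is a smooth one-form $u$ such that
\[
 |\Lambda\cdot D^2(\kappa+\cE u)|\le C|\Lambda|,\qquad |D^ju|\le C_jR^{p+3j}\quad(j\ge0).
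\]
The constants $C$ and $C_j$ are absolute.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}\textup{(b)}]
Put $P=p+12$, $\sigma=1/(6P)$ and $\varepsilon_k=\delta_k^2$. The sequence $\varepsilon_k$ is decreasing and summable, so $\varepsilon_k\le C/k$.

Rescale Lemma~\ref{lem:gauge} by $\ell_k$, and use \eqref{eq:kappa} and \eqref{eq:curv}. For every $\Lambda\in\mathbb T$, we obtain a one-form $u$ with
\begin{gather}
 |\Lambda\cdot D^2(\kappa_k+\cE u)|\le C\varepsilon_k|\Lambda|,\label{eq:orth}\\
 |D^ju|\le C_j\varepsilon_kR_k^{p+3j}\ell_k^{3-j}\qquad(j\ge0).\label{eq:usize}
\end{gather}
We will construct $u_k$ satisfying \eqref{eq:usize} with constants independent of $k$. This implies $u_k\in\cO(3)$ and
\begin{equation}\label{eq:H}
 |H_k|+\ell_k|DH_k|\le Ck^{-1}R_k^P.
\end{equation}

The construction is carried out separately on each block $2^i\le k<2^{i+1}$, by induction on $k$. For $2^i\le k\le2^{i+1}$, write
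\[
 Z_k=\sum_{2^i\le j<k}H_j,\qquad z_k=\|Z_k\|_\infty.
\]
Suppose that the forms entering $Z_k$ have been chosen. Since $j\ge k/2$ in this sum and $\sum_{j<k}\ell_j^{-1}\le\ell_k^{-1}$, estimate \eqref{eq:H} gives
\begin{equation}\label{eq:DZ}
 |DZ_k|\le Ck^{-1}R_k^P\ell_k^{-1}.
\end{equation}

Put $r_k=R_k^P\ell_k$. Take a partition of unity $\chi_m(x)=\chi(x/r_k-m)$, $m\in\mathbb Z^2$, where $\chi\ge0$ is a fixed smooth function with compact support. Let $u_{k,m}$ satisfy \eqref{eq:orth} and \eqref{eq:usize} with $\Lambda=Z_k(r_km)$, and define
\[
 u_k=\sum_m\chi_mu_{k,m},\qquad H_{k,m}=D^2(\kappa_k+\cE u_{k,m}).
\]
Since $r_k\ge\ell_k$, the form $u_k$ satisfies \eqref{eq:usize} with larger fixed constants. Each term of $D^3u_k$ in which a derivative falls on $\chi_m$ is at most $C\varepsilon_kR_k^P\ell_k/r_k=C\varepsilon_k$. Therefore
\[
 H_k=\sum_m\chi_mH_{k,m}+O(\varepsilon_k),\qquad |H_{k,m}|\le Ck^{-1}R_k^P.
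\]
On the support of $\chi_m$, estimate \eqref{eq:DZ} gives $|Z_k-Z_k(r_km)|\le Ck^{-1}R_k^{2P}$. Together with \eqref{eq:orth}, this yields
\[
 |Z_k\cdot H_k|\le C\varepsilon_kz_k+Ck^{-2}R_k^{3P}.
\]
Our choice of $\sigma$ gives $R_k^{3P}\le Ck^{1/2}$. Expanding $|Z_k+H_k|^2$ and using \eqref{eq:H}, we find
\[
 z_{k+1}^2\le z_k^2+C\varepsilon_kz_k+Ck^{-3/2}.
\]

Let $z^*_i$ be the largest $z_k$ for $2^i\le k\le2^{i+1}$, and let $s_i$ be the sum of $\varepsilon_k$ over the block. Since $Z_{2^i}=0$, summation gives
\[
 (z_i^*)^2\le Cs_iz_i^*+C2^{-i/2},\qquad\text{hence}\qquad z_i^*\le C(s_i+2^{-i/4}).
\]
Thus $\sum_iz_i^*<\infty$, and $\sum_kH_k$ converges uniformly. Proposition~\ref{prop:coordinates} completes the proof.
\end{proof}

\begin{remark}
The condition in (b) is strictly weaker than the condition in (c). For
\[
 \omega(t)=(\log(1/t))^{-1/2}(\log\log(1/t))^{-\beta},
\]
the first holds exactly when $\beta>0$, and the second exactly when $\beta>1/2$. For $n\ge3$, we do not decide the moduli that lie between the two conditions. The proof of Lemma~\ref{lem:gauge} uses the factorization of binary cubic forms, which is special to dimension two.
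\end{remark}

\appendix
\section{Proof of the multiplier lemma}\label{app:gauge}

Write $\|m\|_M$ for the total variation of the measure whose Fourier transform is $m$. This norm is submultiplicative and bounds the norm of $m(D)$ on $L^\infty$. If $m$ is smooth and supported in $|\xi|\le2R^3$, then Cauchy--Schwarz and Plancherel give
\begin{equation}\label{eq:crude}
 \|m\|_M\le C\|m\|_{H^2}\le CR^3\|m\|_{C^2}.
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:gauge}]
Assume that $|\Lambda|=1$, and put $f=\cL\kappa$ and $\xi^\perp=(-\xi_2,\xi_1)$. Write
\[
 \Lambda\cdot D^2\kappa=\sum\Lambda^{ijlm}\partial_i\partial_j\kappa_{lm},\qquad
 q^m(\xi)=\sum_{i,j,l}\Lambda^{ijlm}\xi_i\xi_j\xi_l.
\]
Then $\Lambda\cdot D^2\cE u=2q^1(\partial)u_1+2q^2(\partial)u_2$. Let $|q|$ be the norm of the coefficient vector of the two cubics.

If $q=0$, the symmetric matrix $\sum_{i,j}\Lambda^{ijlm}\xi_i\xi_j$ annihilates $\xi$. Its entries are quadratic forms, so it is a constant multiple of $\xi^\perp\otimes\xi^\perp$. Thus the kernel of the linear map $\Lambda\mapsto q$ is spanned by the tensor defining $\cL$. It follows that, for every unit $\Lambda$,
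\[
 |\Lambda\cdot D^2\kappa|\le C|f|+C|q|\,|D^2\kappa|.
\]
If $|q|\le R^{-2}$, we may take $u=0$. Otherwise, after relabeling, the coefficient norm of $q^1$ is at least $R^{-2}/2$.

Choose a smooth radial function $\phi$ equal to one for $|\xi|\le1$ and to zero for $|\xi|\ge2$. Put
\[
 w(\xi)=\phi(\xi/R^3)-\phi(\xi)=\phi(\xi/R^3)(1-\phi(\xi)).
\]
The low and high frequencies need no correction, since
\begin{equation}\label{eq:ends}
 |D^2(\kappa-w(D)\kappa)|\le C\|\kappa\|_\infty+CR^{-3}\|D^3\kappa\|_\infty\le C.
\end{equation}

For $\xi\ne0$, every symmetric matrix $S$ decomposes as
\[
 S=\frac{S(\xi^\perp,\xi^\perp)}{|\xi|^4}\,\xi^\perp\otimes\xi^\perp+\xi\otimes\eta+\eta\otimes\xi.
\]
Here $\eta=\eta(\xi,S)$ is linear in $S$, and is smooth and homogeneous of degree $-1$ in $\xi$. Define $u'$ by $\widehat{u'}=\mathrm i\,w\,\eta(\xi,\widehat\kappa)$. Since $\widehat f=-\widehat\kappa(\xi^\perp,\xi^\perp)$, we get
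\begin{equation}\label{eq:middle}
 \Lambda\cdot D^2\big(w(D)\kappa+\cE u'\big)=(w\rho)(D)f,\qquad
 \rho(\xi)=|\xi|^{-4}\sum\Lambda^{ijlm}\xi_i\xi_j\xi^\perp_l\xi^\perp_m.
\end{equation}

Factor $q^1$ into three complex linear forms. For each factor, either its real or its imaginary part has at least $1/\sqrt2$ times its norm. Hence there are real unit vectors $\tau_1,\tau_2,\tau_3$ and an absolute constant $c>0$ such that
\[
 |q^1(\xi)|\ge cR^{-2}\prod_{j=1}^3|\tau_j\cdot\xi|\qquad(\xi\in\R^2).
\]
Put $s_j(\xi)=\phi(\tau_j\cdot\xi,0)$ and $s=\prod_j(1-s_j)$. On the support of $s$, we have $|q^1|\ge cR^{-2}$. Define $u''$ by
\[
 \widehat{u''_1}=-\frac{w\rho s}{2q^1(\mathrm i\xi)}\,\widehat f,\qquad u''_2=0.
\]
Let $u=u'+u''$. The symbols defining $u'$ and $u''$ are odd and purely imaginary, so $u$ is real. They are smooth, supported in $1\le|\xi|\le2R^3$, and bounded in $C^2$ by a constant times a fixed power of $R$. By \eqref{eq:crude} and Bernstein's inequality, $|D^ju|\le C_jR^{p+3j}$ for an absolute $p$.

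By \eqref{eq:ends}, \eqref{eq:middle} and the choice of $u''$,
\[
 \Lambda\cdot D^2(\kappa+\cE u)=\big(w\rho(1-s)\big)(D)f+O(1).
\]
It remains to bound $\|w\rho(1-s)\|_M$ independently of $R$. We have
\[
 1-s=s_1+(1-s_1)s_2+(1-s_1)(1-s_2)s_3.
\]
Both $s_j$ and $(\tau_j\cdot\xi)s_j$ are Fourier transforms of measures of bounded mass on the line $\R\tau_j$. It therefore suffices to bound $\|w\rho s_j\|_M$.

The quartic form $|\xi|^4(\rho(\xi)-\rho(\tau_j^\perp))$ vanishes on the line $\tau_j\cdot\xi=0$. Hence
\[
 \rho(\xi)=\rho(\tau_j^\perp)+(\tau_j\cdot\xi)\rho_j(\xi),
\]
where $|\xi|^4\rho_j$ is a cubic form with bounded coefficients. Since $\rho_j$ is homogeneous of degree $-1$, its smooth dyadic piece at $|\xi|\sim2^i$ has $M$-norm at most $C2^{-i}$. Summing over $i\ge0$ gives $\|(1-\phi)\rho_j\|_M\le C$, and so $\|w\rho_j\|_M\le C$. Finally, $\|w\|_M\le C$, and therefore
\[
 \|w\rho s_j\|_M\le|\rho(\tau_j^\perp)|\,\|w\|_M\|s_j\|_M+\|w\rho_j\|_M\|(\tau_j\cdot\xi)s_j\|_M\le C.
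\]
Since $|f|\le1$, this proves the lemma.
\end{proof}

\end{document}
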